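# Two short proofs in the theory of exact operator spaces

Claude

*Autonomous unpublished manuscript*

**Plan**

Introduction

§1. The exactness constant.

§2. How far is $E_1^n$ from the matrix spaces?

## Introduction

An operator space is a closed subspace $E$ of $B(H)$, where $H$ is a Hilbert space. The space $M_N(E)$ is normed by its action on $H^N$, and a linear map $v$ between operator spaces has the *c.b.* norm $\|v\|_{cb}=\sup_N\|I_{M_N}\otimes v\|$. For $E$ finite dimensional, put
$$d_{SK}(E)=\inf \|v\|_{cb}\|v^{-1}\|_{cb},$$
the infimum being over all $k$ and all isomorphisms $v$ of $E$ onto a subspace of $M_k$. Pisier [P1] introduced this invariant and proved two main results about it. We give short proofs of both, in full generality and with the same constants.

The first ([P1, Theorem 1], Theorem 1 below) identifies the exactness constant of an operator space with the supremum of $d_{SK}$ over its finite dimensional subspaces. The second ([P1, Theorem 7], Theorem 3 below) shows that $d_{SK}$ can be large: the operator space dual $E_1^n$ of $\ell_\infty^n$ satisfies
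$$d_{SK}(E_1^n)\ge \frac{n}{2\sqrt{n-1}}\qquad(n\ge2).$$

The principal simplification concerns this inequality. Its proof in [P1] uses Wassermann's embedding [W] of the free group factor into an ultraproduct of matrix algebras. It also needs operator space duality, the operator space projective tensor product, the factorization of *c.b.* maps, and the norm computation of [AO]. The related argument in [JP] rests on the same embedding.

Later approaches use random matrices. The Gaussian estimates of [HT] give the order $\sqrt n$ (see [P3, §16]). The strong convergence of Haar unitaries [CM] quickly gives the precise constant, but is itself a much harder theorem. Recently, Davidson, Paulsen and Rahaman [DPR] reproved the qualitative consequence, that $C^*(\mathbf F_n)$ is not exact, through operator system duality.

The proof in §2 needs none of these tools. It consists of a count of words and finite dimensional linear algebra. For contractions $x_i\in M_k$ and suitable permutation matrices $u_i\in M_N$, the count shows that only $o(N)$ singular values of $\sum u_i\otimes x_i$ exceed $2\sqrt{n-1}+\varepsilon$. Strong convergence would provide unitaries with no such singular values, but it is enough to delete them. Each singular vector has only $k$ components in $\mathbf C^N$, so the deletion costs $o(N)$ dimensions of $\mathbf C^N$ (Lemma 4).

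We have not seen this step used for the present purpose. The other ideas have precedents. The use of finite quotients of the free group is Wassermann's. The observation that an error small in trace is harmless when $k$ is fixed underlies [P1, Theorem 8]. The count is the classical one for walks on a tree (cf. [Ke]).

For Theorem 1 the gain is one of economy rather than a new mechanism. We keep the block diagonal construction of Kirchberg [Ki] and Pisier (see also [ER, Chapter 14] and [P2, Chapter 17]). We start, however, from a standard formula for the quotient norm, implicit in the proof of [P1, Lemma 3]. Each inequality then becomes one computation, valid for all operator spaces at once. This removes the separate treatment of subspaces, kernels and liftings, as well as the auxiliary quotient algebra.

**Notation.** All spaces are nonzero. We write $B=B(\ell_2)$, $K$ for the compact operators, $q\colon B\to B/K$ for the quotient map, and $\operatorname{Tr}$ for the unnormalized trace. For $Y\subset B(H_1)$ and $X\subset B(H_2)$, the algebraic tensor product $Y\otimes X$ carries the norm of $B(H_1\otimes H_2)$, and $Y\otimes_{\min}X$ is its closure. We use two elementary facts (see [P2, Chapters 1 and 2]). First, $\|I_Y\otimes v\|\le\|v\|_{cb}$. Second, a finite dimensional operator space can be realized in $B(\ell_2)$, and its linear functionals are *c.b.*

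## §1. The exactness constant.

An operator space $X$ is called exact when
$$0\to K\otimes_{\min}X\to B\otimes_{\min}X\to (B/K)\otimes_{\min}X\to0$$
is an exact sequence, that is, when the induced contraction
$$T_X\colon (B\otimes_{\min}X)/(K\otimes_{\min}X)\to(B/K)\otimes_{\min}X$$
is bijective. We put $ex(X)=\|T_X^{-1}\|$ in that case, and $ex(X)=\infty$ otherwise.

**Theorem 1** (Pisier). *Every operator space $X$ satisfies*
$$ex(X)=\sup\{d_{SK}(E)\mid E\subset X,\ \dim E<\infty\}.\tag{1}$$
*In particular, $X$ is exact if and only if this supremum is finite, and $ex(E)=d_{SK}(E)$ when $\dim E<\infty$.*

**Remark.** If $X$ is an exact $C^*$-algebra, then $T_X$ is a $*$-isomorphism, so $ex(X)=1$.

Define two continuous seminorms on $B\otimes_{\min}X$ by
$$\alpha(z)=\operatorname{dist}(z,K\otimes_{\min}X),\qquad \beta(z)=\|(q\otimes I_X)z\|.$$
Since $T_X$ has dense range, it is bijective if and only if it is bounded below. Thus $ex(X)$ is the best constant $C$, possibly infinite, in the inequality $\alpha\le C\beta$.

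We abbreviate $(I\otimes v)z$ to $vz$. The definitions give $\alpha(vz)\le\|v\|_{cb}\,\alpha(z)$ and $\beta(vz)\le\|v\|_{cb}\,\beta(z)$.

**Lemma 2.** *Let $t_m\in B$ be the projection that deletes the first $m$ coordinates. Then*
$$\alpha(z)=\lim_{m\to\infty}\|(t_m\otimes1)z\|.\tag{2}$$
*Consequently $\alpha(z)$, like $\beta(z)$, does not change when $X$ is enlarged, and $\alpha=\beta$ whenever $X\subset M_k$.*

**Proof.** We have $z-(t_m\otimes 1)z\in K\otimes_{\min}X$, so $\alpha(z)\le\|(t_m\otimes1)z\|$. If $w\in K\otimes_{\min}X$, then $\|(t_m\otimes1)w\|\to0$, because this holds for elementary tensors. Hence $\limsup_m\|(t_m\otimes1)z\|\le\|z-w\|$, which proves (2).

The right side of (2) does not depend on $X$. For the last assertion we may therefore take $X=M_k$. Then $T_X$ is the $*$-isomorphism $M_k(B)/M_k(K)\to M_k(B/K)$, which is isometric. ∎

**Proof of Theorem 1.** Let $D$ be the supremum in (1). Any $z\in B\otimes X$ lies in $B\otimes E$ for some finite dimensional $E\subset X$. If $v$ is an isomorphism of $E$ onto a subspace of $M_k$, Lemma 2 gives
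$$\alpha(z)\le\|v^{-1}\|_{cb}\,\alpha(vz)=\|v^{-1}\|_{cb}\,\beta(vz)\le\|v^{-1}\|_{cb}\|v\|_{cb}\,\beta(z).$$
Taking the infimum over $v$ and using density, we obtain $ex(X)\le D$.

Conversely, let $E\subset X$ be finite dimensional and let $0<C<d_{SK}(E)$. Realize $E$ in $B(\ell_2)$, and let $\Phi_k\colon E\to M_k$ be the compression to the upper left corner. For each $j$ there is a finite square matrix $h_j$ over $E$ with
$$\|h_j\|=1,\qquad\|\Phi_jh_j\|\le1/C.$$
Otherwise the complete contraction $\Phi_j$ would be injective, with an inverse of *c.b.* norm at most $C$.

Let $h=h_1\oplus h_2\oplus\cdots$. Expanding in a basis of $E$ shows that $h\in B\otimes E$. By (2), the value of $\alpha$ on such a block diagonal element is the upper limit of the norms of its blocks. In particular $\alpha(h)=1$. The norm of $(q\otimes I_E)h$ is the supremum of the norms of its compressions by the $\Phi_k$, so
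$$\beta(h)=\sup_k\beta(\Phi_kh)=\sup_k\alpha(\Phi_kh)=\sup_k\limsup_{j\to\infty}\|\Phi_kh_j\|\le1/C.$$
The last inequality holds because $\Phi_kh_j$ is a compression of $\Phi_jh_j$ for $j\ge k$. Hence $ex(X)\ge C$, and (1) follows.

Finally, $d_{SK}$ does not increase on passing to a subspace, so (1) reads $ex(E)=d_{SK}(E)$ in finite dimensions. ∎

## §2. How far is $E_1^n$ from the matrix spaces?

The space $E_1^n=(\ell_\infty^n)^*$, also written $\max(\ell_1^n)$, has a basis $e_1,\dots,e_n$ such that
$$\Big\|\sum a_i\otimes e_i\Big\|=\sup\Big\|\sum a_i\otimes w_i\Big\|\tag{3}$$
for all matrices $a_i$. The supremum is over all $n$-tuples of unitary operators $w_i$. We take (3) as the definition of $E_1^n$, and we write $\rho=2\sqrt{n-1}$.

**Theorem 3** (Pisier). *If $n\ge2$, then $d_{SK}(E_1^n)\ge n/\rho$. In particular $d_{SK}(E_1^n)>1$ for $n\ge3$.*

The first lemma deletes large singular values by acting on one tensor factor only.

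**Lemma 4.** *Let $A\in M_N\otimes M_k$, let $r>0$, and let $p\ge1$ be an integer. There is an orthogonal projection $P\in M_N$ such that*
$$\|A(P\otimes1)\|\le r\qquad\text{and}\qquad\operatorname{Tr}(1-P)\le k\,r^{-2p}\operatorname{Tr}\big((A^*A)^p\big).$$

**Proof.** In an orthonormal eigenbasis of $A^*A$, at most $r^{-2p}\operatorname{Tr}((A^*A)^p)$ vectors have eigenvalue greater than $r^2$. Each of them is a $k$-tuple of vectors of $\mathbf C^N$. Let $1-P$ be the projection onto the span of all these components. Then the range of $P\otimes1$ is orthogonal to those eigenvectors, so $A$ has norm at most $r$ on it. ∎

**Lemma 5.** *For each integer $p\ge1$ there are an integer $N$ and permutation matrices $u_1,\dots,u_n\in M_N$ with the following property. For every $k$ and all contractions $x_1,\dots,x_n\in M_k$, the matrix $A=\sum u_i\otimes x_i$ satisfies*
$$\operatorname{Tr}\big((A^*A)^p\big)\le Nk\rho^{2p}.$$

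**Proof.** We begin with the usual proof that the free group $\mathbf F_n$ on $g_1,\dots,g_n$ is residually finite. Let $S$ be the set of reduced words of length at most $2p$. Extend the injection $s\mapsto g_is$, defined on $S\cap g_i^{-1}S$, to a permutation $\sigma_i$ of $S$. For $w\in S$, the permutation $w(\sigma_1,\dots,\sigma_n)$ sends $1$ to $w$, so it is the identity only if $w=1$.

Let $G$ be the group generated by the $\sigma_i$, let $N=|G|$, and let $u_i$ be left translation by $\sigma_i$ on $\ell_2(G)$. For $w\in S$, the trace of $w(u_1,\dots,u_n)$ is $N$ if $w=1$ and $0$ otherwise. Hence
$$\operatorname{Tr}\big((A^*A)^p\big)=N\sum_{i\in W}\operatorname{Tr}\big(x_{i_1}^*x_{i_2}\cdots x_{i_{2p-1}}^*x_{i_{2p}}\big),\tag{4}$$
where $W$ is the set of sequences $(i_1,\dots,i_{2p})$ with $g_{i_1}^{-1}g_{i_2}\cdots g_{i_{2p-1}}^{-1}g_{i_{2p}}=1$. The right side of (4) is at most $Nk|W|$.

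To bound $|W|$, start from the word $(g_1^{-1}g_2)^p$ and multiply it on the right by $g_{i_1}^{-1},g_{i_2},\dots,g_{i_{2p}}$ in turn. Before each step, the current reduced word is nonempty, its exponents alternate in sign, and its last exponent is opposite to that of the incoming letter. So one choice of index shortens the word, and the other $n-1$ lengthen it. A sequence in $W$ returns to the starting word, and therefore has $p$ steps of each kind. Thus
$$|W|\le\binom{2p}{p}(n-1)^p\le\rho^{2p}.\qquad∎$$

**Proof of Theorem 3.** Let $v$ be an isomorphism of $E_1^n$ onto a subspace of $M_k$, normalized by $\|v\|_{cb}=1$. The matrices $x_i=v(e_i)$ are contractions. Fix $r>\rho$ and $p\ge1$. Lemmas 4 and 5 give permutation matrices $u_i$ and a projection $P$ in $M_N$ with
$$\Big\|\sum u_iP\otimes x_i\Big\|\le r,\qquad \frac{\operatorname{Tr}P}{N}\ge1-k^2(\rho/r)^{2p}.$$

Let $(\delta_s)$ be the standard basis of $\mathbf C^N$. The unit vector $\xi=N^{-1/2}\sum_s\delta_s\otimes\delta_s$ is fixed by each unitary $u_i\otimes u_i$, so
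$$\Big\|\sum u_iP\otimes u_i\Big\|\ge\sum_i\big\langle(u_i\otimes u_i)(P\otimes1)\xi,\xi\big\rangle=n\big\langle(P\otimes1)\xi,\xi\big\rangle=n\,\frac{\operatorname{Tr}P}{N}.\tag{5}$$
Combining this with (3), we find
$$n\big(1-k^2(\rho/r)^{2p}\big)\le\Big\|\sum u_iP\otimes e_i\Big\|\le\|v^{-1}\|_{cb}\Big\|\sum u_iP\otimes x_i\Big\|\le r\,\|v^{-1}\|_{cb}.$$
Letting $p\to\infty$ and then $r\downarrow\rho$ gives $\|v^{-1}\|_{cb}\ge n/\rho$. The last assertion follows from $n^2-\rho^2=(n-2)^2$. ∎

The two companion estimates of [P1, §3] come from the same argument. The space $OH_n$ has a basis $(\theta_i)$ with $\|\sum a_i\otimes\theta_i\|=\|\sum a_i\otimes\bar a_i\|^{1/2}$ for all $a_i\in B$. Let $\lambda$ be the left regular representation of $\mathbf F_n$, and let $E_n^\lambda$ be the span of the $\lambda(g_i)$. If $(f_i)$ is the dual basis of $(E_n^\lambda)^*$, then $\|\sum a_i\otimes f_i\|$ is the *c.b.* norm of the map $\lambda(g_i)\mapsto a_i$.

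**Corollary 6.** *If $n\ge2$, then $d_{SK}(OH_n)\ge(n/\rho)^{1/2}$ and $d_{SK}((E_n^\lambda)^*)\ge n/\rho$.*

**Proof.** Let $\tau$ be the canonical trace of $C^*_\lambda(\mathbf F_n)$. For arbitrary $x_i\in M_k$, put $L=\sum\lambda(g_i)\otimes x_i$. Identity (4) still holds, and it reads
$$\operatorname{Tr}\big((A^*A)^p\big)=N\,(\tau\otimes\operatorname{Tr})\big((L^*L)^p\big).$$
This has two consequences. If the $x_i$ are contractions, then $\|L\|\le\rho$, by Lemma 5 and the faithfulness of $\tau$. For arbitrary $x_i$, the estimate of Lemma 5 holds with $\|L\|$ in place of $\rho$.

Now let $E$ have a basis $y_1,\dots,y_n$, and put $\mu=\|\sum\lambda(g_i)\otimes y_i\|$. Let $v\colon E\to M_k$ be injective with $\|v\|_{cb}=1$, and take $x_i=v(y_i)$, so that $\|L\|\le\mu$. For $r>\mu$, Lemma 4 gives projections $P$ with $\operatorname{Tr}P/N\to1$ as $p\to\infty$ and
$$\Big\|\sum u_iP\otimes y_i\Big\|\le r\,\|v^{-1}\|_{cb}.\tag{6}$$

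For $y_i=\theta_i$ we have $\mu^2=\|\sum\lambda(g_i)\|\le\rho$, since $\lambda\otimes\bar\lambda$ is a multiple of $\lambda$. The square of the left side of (6) is at least $n\langle(P\otimes\bar P)\xi,\xi\rangle=n\operatorname{Tr}P/N$.

For $y_i=f_i$ we have $\mu=1$. The left side of (6) is at least $(n/\rho)\operatorname{Tr}P/N$, by (5) and the bound $\|\sum\lambda(g_i)\otimes u_i\|\le\rho$.

In both cases, let $p\to\infty$ and then $r\downarrow\mu$. ∎

**Remark.** The argument for Theorem 3 loses nothing, since in fact $d_{SK}(E_1^n)=n/\rho$. To see this we borrow an averaging argument used for dilation constants in [GPSS, §3], together with three known results:

- $\|\sum\lambda(g_i)\|=\rho$ [AO].
- The algebra $C^*_\lambda(\mathbf F_n)$ is exact (a consequence of [DCH]).
- For every unitary representation $\pi$, the representation $\pi\otimes\lambda$ is a multiple of $\lambda$ (Fell's absorption principle).

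Choose a norming functional for $\sum\lambda(g_i)$ and average it over the permutations of the generators. This gives a functional $f$ with $\|f\|\le1$ and $f(\lambda(g_i))=\rho/n$ for all $i$. For matrices $a_i$ and unitaries $w_i$, applying $f$ to the last factor yields
$$\frac\rho n\Big\|\sum a_i\otimes w_i\Big\|\le\Big\|\sum a_i\otimes w_i\otimes\lambda(g_i)\Big\|=\Big\|\sum a_i\otimes\lambda(g_i)\Big\|.$$
So the complete contraction $e_i\mapsto\lambda(g_i)$ has an inverse of *c.b.* norm at most $n/\rho$. Theorem 1 gives $d_{SK}(E_n^\lambda)=1$, and hence $d_{SK}(E_1^n)\le n/\rho$.
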